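\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\co}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
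\newtheorem{lemma}[equation]{Lemma}
\newtheorem{citethm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Smeared maps]{Smeared maps and quasi-conformal constants less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30F60; Secondary 30C62, 58E20}
\keywords{Conformal embeddings, extremal length, stretch factor, Dirichlet energy}

\begin{abstract}
  A smeared map between compact Riemann surfaces is a random map in a
  fixed homotopy class. We extend the quasi-conformal constant to
  smeared maps, and show that it can be made less than one in the class
  of an embedding exactly when the class contains a conformal embedding
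  that omits an open set. In an arbitrary homotopy class, the infimum of
  this constant is the largest ratio of Dirichlet energies of maps to
  Riemannian manifolds. Up to a factor that depends on neither the
  surfaces nor the map, it is also the lifted stretch factor of Kahn,
  Pilgrim, and Thurston. No pointwise energy of smeared maps gives the
  lifted stretch factor exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a homotopy class of maps $f\co R\to S$ between compact Riemann
surfaces, which may have boundary. If $f$ is a homeomorphism of closed
surfaces, the theorems of Teichm\"uller and Kerckhoff compute one number
in two ways: the least quasi-conformal constant in $[f]$ is the largest
ratio of extremal lengths. This paper looks for such a statement when
quasi-conformal homeomorphisms are not available, either because $R$
fits into $S$ with room to spare or because $f$ is not an embedding at
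all.

Throughout, $S$ is connected and is not the sphere, and there are no
punctures. An embedding is \emph{essential} if every component of $R$
contains a loop whose image is not null-homotopic.

\begin{definition}[Kahn, Pilgrim, and Thurston \cite{KPT}]\label{def:sf}
  The \emph{stretch factor} and \emph{lifted stretch factor} of an
  essential embedding $f$ are
  \[
    \SF[f]\coloneqq\sup_C\frac{\EL_S[f(C)]}{\EL_R[C]},
    \qquad
    \wt\SF[f]\coloneqq\sup_{\wt f}\SF[\wt f].
  \]
  Here $\EL$ is extremal length, $C$ ranges over non-trivial simple
  closed multi-curves, and $\wt f\co\wt R\to\wt S$ ranges over the
  pull-backs of $f$ to finite covers of $S$.
\end{definition}

When $\SF[f]\ge1$, both numbers equal the least quasi-conformal constant
of an embedding in $[f]$. When $\SF[f]<1$ they can differ, and no
quasi-conformal constant is small enough to equal either. Kahn, Pilgrim,
and Thurston asked for an intrinsic description of $\wt\SF[f]$ as an
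infimum, and in particular for an energy of maps from $R$ to probability
measures on $S$ whose minimum is $\wt\SF[f]$
\cite[Problems 7.1 and~7.2]{KPT}. They allowed that the natural answer
might be a larger quantity that is less than one whenever $\wt\SF[f]$
is. We use the following energy.

\begin{definition}\label{def:smeared}
  A \emph{smeared map} $F=(f_\omega)$ in $[f]$ is a measurable family of
  uniformly Lipschitz maps homotopic to $f$, indexed by a probability
  space $(\Omega,\PP)$. It sends $x\in R$ to the law of $f_\omega(x)$.
  Choose conformal metrics on $R$ and $S$, and let $A_F$ be the
  matrix-valued measure on $S$ obtained by pushing forward
  $Df_\omega\,Df_\omega^T\,dA\,d\PP$. The \emph{dilatation} $\Dil(F)$ is
  the essential supremum of the largest eigenvalue of the density of
  $A_F$, or $\infty$ if there is no density. Set
  $\Dil[f]\coloneqq\inf_F\Dil(F)$.
\end{definition}

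The choice of metrics does not matter. If the Jacobians are non-zero
almost everywhere, the density is
\begin{equation}\label{eq:density}
  A_F(y)=\EE\sum_{f_\omega(x)=y}
  \frac{Df_\omega(x)\,Df_\omega(x)^T}{\abs{\det Df_\omega(x)}}.
\end{equation}
The largest eigenvalue of each summand is the usual pointwise
quasi-conformal constant $K_{f_\omega}(x)$. So a single quasi-conformal
embedding has its usual dilatation, while an average of several
embeddings can have dilatation less than one.

\begin{theorem}\label{thm:emb}
  Let $f\co R\hookrightarrow S$ be an essential embedding. If
  $\SF[f]\ge1$, then $\Dil[f]=\SF[f]$. If $\SF[f]<1$, then $\Dil[f]<1$.
  In the second case there are in fact smooth embeddings
  $f_0,\dots,f_N\in[f]$ and positive weights $p_j$ with sum $1$ so that
  \begin{equation}\label{eq:average}
    \sup_{y\in S}\ \sum_{j\,:\,y\in f_j(R)}
      p_j\,K_{f_j}\bigl(f_j^{-1}(y)\bigr)<1.
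  \end{equation}
\end{theorem}

To treat maps that are not embeddings, we pull back measured foliations
instead of pushing forward curves.

\begin{definition}\label{def:sf-general}
  For a holomorphic quadratic differential $q$ on $S$, let
  $h_q\coloneqq(\Re\sqrt q)^2$, and let $\Dir[f;h_q]$ be the infimum
  over $[f]$ of the Dirichlet energy measured with $h_q$. For any
  continuous map $f$, set
  \[
    \SF[f]\coloneqq\sup_{q\ne0}\frac{\Dir[f;h_q]}{\norm q},
  \]
  and define $\wt\SF[f]$ from this as before.
\end{definition}

This agrees with Definition~\ref{def:sf} for essential embeddings
(Proposition~\ref{prop:agree}). Our main result says that $\Dil[f]$,
whose definition involves no curves, foliations, or covers, determines
the lifted stretch factor up to a universal factor.

\begin{theorem}\label{thm:compare}
  There is an absolute constant $M$ so that every continuous map
  $f\co R\to S$ satisfies
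  \[
    \wt\SF[f]\le\Dil[f]\le M\cdot\wt\SF[f].
  \]
\end{theorem}

The constant does not depend on the topology of the surfaces, on their
conformal structures, or on $f$. There is also an exact formula for
$\Dil[f]$ as a supremum. Write $\Dir[u]$ for the infimum of the
Dirichlet energy in the homotopy class of $u$.

\begin{theorem}\label{thm:dual}
  For every continuous map $f\co R\to S$, the number $\Dil[f]$ is the
  smallest $\lambda$ so that
  \[
    \Dir[u\circ f]\le\lambda\,\Dir[u]
  \]
  for all Riemannian manifolds $X$, with or without boundary, and all
  maps $u\co S\to X$.
\end{theorem}

No curvature condition is imposed on $X$. By Theorems~\ref{thm:compare}
and~\ref{thm:dual}, measured foliations on finite covers control the
energies of maps to all targets, uniformly in the genus. By
Theorems~\ref{thm:emb} and~\ref{thm:dual}, removing a disk from $S$
lowers all of these energies by a definite factor, independent of the
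target.

The factor $M$ cannot be removed, and changing the formula for the
dilatation does not help. A \emph{pointwise energy} is one that is
computed at each $y\in S$ from the distribution of the distortions of
the sheets over $y$, by any continuous monotone rule, and is then
maximized over $y$. See Definition~\ref{def:pointwise}.

\begin{theorem}\label{thm:gap}
  There are essential conformal embeddings with $\wt\SF[f]<\Dil[f]<1$.
  Furthermore, there is no pointwise energy whose infimum over the
  smeared maps in $[f]$ equals $\wt\SF[f]$ for every essential
  embedding~$f$.
\end{theorem}

So for surfaces without punctures, the problems of Kahn, Pilgrim, and
Thurston have a positive answer in their relaxed form, and also up to an
absolute factor. The exact form has a negative answer among pointwise
energies. We do not exclude an exact formula of some other kind.

They also proposed a source of smeared maps. A class is
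\emph{conformally loose} if each point of $S$ lies outside the closure
of the image of some conformal embedding in the class. They conjectured
that an embedding with $\SF[f]<1$ becomes conformally loose on some
finite cover \cite[Section~7]{KPT}. The examples behind
Theorem~\ref{thm:gap} disprove this.

\begin{proposition}\label{prop:loose}
  There is an essential embedding with $\SF[f]<1$ that has no
  conformally loose finite cover.
\end{proposition}

Inequality~\eqref{eq:average} replaces the conjecture. It uses
quasi-conformal embeddings, and it needs no cover.

\subsection{History}
The formula for Teichm\"uller distance in terms of extremal length is
due to Kerckhoff \cite{Kerckhoff}. Its extension to embeddings with
$\SF[f]\ge1$ in \cite{KPT} rests on a theorem of Ioffe
\cite{Ioffe,FB}, and the first assertion of Theorem~\ref{thm:emb}
follows quickly from it. The implication from $\SF[f]<1$ to
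$\wt\SF[f]<1$ is \cite[Theorem~3]{KPT}, proved there by area estimates
for holomorphic differentials. It is an ingredient of D.~Thurston's
characterization of rational maps \cite{ThurstonRational}.
Section~\ref{sec:strict} gives a short proof of a stronger statement.

The closest model for our results is D.~Thurston's theorem that, for
maps of elastic graphs, the least embedding energy equals the largest
ratio of extremal lengths and of Dirichlet energies
\cite[Theorems 1 and~2]{ThurstonElastic}.
Equation~\eqref{eq:density} is a two-dimensional, averaged form of his
energy. Theorem~\ref{thm:dual} is in the spirit of the principle of
Gerstenhaber and Rauch \cite{GR}, which recovers the Teichm\"uller
dilatation of a homeomorphism by maximizing energy over target metrics;
see Kuwert \cite{Kuwert}, Mese \cite{Mese}, and the recent $L^p$ version
of Martin and Yao \cite{MY}. Using the minimax theorem to exchange a
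bound for each metric for a random object of small congestion is
familiar from network routing \cite{Racke}. Dirichlet energies of
measure-valued maps have been studied by Lavenant \cite{Lavenant}, among
others. The tools borrowed in the proof of Theorem~\ref{thm:compare} are
credited where they are used.

\subsection{Organization}
Section~\ref{sec:setting} fixes notation and compares the two
definitions of the stretch factor. Theorem~\ref{thm:dual} is proved in
Section~\ref{sec:dual}, Theorem~\ref{thm:emb} in
Section~\ref{sec:strict}, and Theorem~\ref{thm:compare} in
Section~\ref{sec:compare}. Section~\ref{sec:gap} contains the examples
that give Theorem~\ref{thm:gap} and Proposition~\ref{prop:loose}.
Section~\ref{sec:future} lists what remains open.

\section{Setting}
\label{sec:setting}

\subsection{Dirichlet energy}

\begin{convention}
  The source $R$ need not be connected, and embeddings preserve
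  orientation. Covers of $S$ are connected; allowing disconnected covers
  would not change $\wt\SF$. Quadratic differentials are holomorphic up
  to the boundary, with no boundary condition, and
  $\norm q=\int_S\abs q$.
\end{convention}

\begin{definition}
  A \emph{form} on $S$ is a continuous field $h$ of positive
  semi-definite quadratic forms on $TS$. For a Lipschitz map
  $g\co R\to S$, set
  \[
    \Dir(g;h)\coloneqq\int_R\bigl(h(g_x)+h(g_y)\bigr)\,dx\,dy,
  \]
  where $x+iy$ is a local conformal coordinate. Let $\Dir[f;h]$ be the
  infimum over Lipschitz maps $g\in[f]$, and let
  $\norm h\coloneqq\Dir(\id_S;h)$.
\end{definition}

Smooth maps give the same infimum, by mollification. The same formula
defines the energy of a map to a Riemannian manifold. The tensor
$h_q=\frac12(\abs q+\Re q)$ is a form, with $\norm{h_q}=\norm q$.

The pairing of a form $h$ with the measure $A_F$ is
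$\EE\Dir(f_\omega;h)$. A matrix-valued measure is positive semi-definite
if and only if it pairs non-negatively with every form. Hence
\begin{equation}\label{eq:dil-dir}
  \Dil(F)\le K\quad\Longleftrightarrow\quad
  \EE\Dir(f_\omega;h)\le K\norm h\ \text{ for all forms $h$.}
\end{equation}

\subsection{Stretch factors}

We use the following results, in which $\SF$ has the meaning of
Definition~\ref{def:sf}.

\begin{citethm}[{\cite[Theorems 1, 2, and 4.2, Proposition 1.2]{KPT}}]
  \label{thm:kpt}
  Let $f\co R\hookrightarrow S$ be an essential embedding.
  \begin{enumerate}
  \item If $\SF[f]\le1$, then $[f]$ contains a conformal embedding of
    the interior of $R$.
  \item We have $\SF[f]<1$ if and only if $[f]$ contains a conformal
    embedding that omits an open set. In this case it contains one that
    extends to a conformal embedding across $\partial R$.
  \item If $K=\SF[f]>1$, then $[f]$ contains an embedding of the
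    interior of $R$ that has the form $x+iy\mapsto Kx+iy$ in the natural
    coordinates of holomorphic quadratic differentials on $R$ and $S$.
  \end{enumerate}
\end{citethm}

The embeddings in (1) and (3) are locally bi-Lipschitz on the interior
of $R$. Precomposing with an embedding of $R$ in its interior that is
$C^1$-close to the identity makes them Lipschitz. So, still with
Definition~\ref{def:sf},
\begin{equation}\label{eq:qc-bound}
  \Dil[f]\le\max(1,\SF[f]).
\end{equation}

\begin{proposition}\label{prop:agree}
  Definitions~\ref{def:sf} and~\ref{def:sf-general} agree for essential
  embeddings.
\end{proposition}

\begin{proof}
  Since $\pi_1(S)$ is torsion-free, finite covers of an essential
  embedding are essential. It is therefore enough to compare the stretch
  factor $\lambda>0$ of Definition~\ref{def:sf} with the stretch factor
  $\lambda'$ of Definition~\ref{def:sf-general}.

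  Let $C=\sum a_iC_i$ be a simple closed multi-curve with $f(C)$
  non-trivial. Let $q_R$ and $q$ be the Jenkins--Strebel differentials
  of $C$ and $f(C)$, so that $\norm{q_R}=\EL_R[C]$ and
  $\norm q=\EL_S[f(C)]$ \cite[Section~3.2]{KPT}. Then
  $\norm q=\sum a_i\ell_i$, where $\ell_i$ is the circumference of the
  cylinder of $q$ homotopic to $f(C_i)$, or $0$ if $f(C_i)$ is trivial.
  A closed horizontal trajectory minimizes $\int\abs{\Re\sqrt q}$ in its
  homotopy class \cite[\S24]{Strebel}. For a Lipschitz map $g\in[f]$,
  apply this to the images of the closed trajectories of $q_R$ and
  integrate in the natural coordinates of $q_R$:
  \[
    \norm q\le\int_R\sqrt{h_q(g_x)}\,dx\,dy
    \le\norm{q_R}^{1/2}\Dir(g;h_q)^{1/2}.
  \]
  Thus $\norm q^2\le\lambda'\norm{q_R}\norm q$, and $\lambda\le\lambda'$.

  If $\lambda\ge1$, the reverse inequality follows from
  \eqref{eq:dil-dir} and~\eqref{eq:qc-bound}. Suppose $\lambda<1$, and
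  let $q\ne0$ be any quadratic differential on $S$. Let
  $\chi\co S\to[0,1]$ be smooth and vanish near the zeros of $q$. Let
  $S'$ be $S$ with the conformal structure given by the Beltrami
  coefficient $\chi\frac{1-\lambda}{1+\lambda}\,\bar q/\abs q$. Extremal
  lengths grow by a factor of at most $1/\lambda$ from $S$ to $S'$, so
  \eqref{eq:qc-bound} for $R\hookrightarrow S'$ gives
  $\Dir[f;h_q]\le\norm{h_q}_{S'}$. Where $\chi=1$, a natural coordinate
  $x+iy$ of $q$ gives the conformal coordinate $x/\lambda+iy$ on $S'$.
  Therefore
  \[
    \norm{h_q}_{S'}\le\lambda\norm q+\lambda^{-1}\int_{\chi\ne1}\abs q.
  \]
  The last term can be made arbitrarily small, so $\lambda'\le\lambda$.
\end{proof}

\section{Dilatation and Dirichlet energy}
\label{sec:dual}

To bound $\Dil[f]$ we need one smeared map that is good for all forms.
We first show that it is enough to find one ordinary map for each form.

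\begin{proposition}\label{prop:minimax}
  For every continuous map $f\co R\to S$,
  \[
    \Dil[f]=\sup_{h\ne0}\frac{\Dir[f;h]}{\norm h}.
  \]
\end{proposition}

\begin{proof}
  Call the supremum $\lambda$. We have $\lambda\le\Dil[f]$
  by~\eqref{eq:dil-dir}, so assume $\lambda<\infty$ and fix $\eps>0$.

  Choose a smooth family of $(1+\eps)$-quasi-conformal embeddings
  $\phi_t$ of $S$ in its interior, homotopic to the identity and indexed
  by a ball in some $\RR^n$, so that $t\mapsto\phi_t(y)$ is a submersion
  for every $y$. To get one, push $S$ slightly into its interior and
  then flow for short times along finitely many vector fields that span
  the tangent spaces of the image. Let $t$ be random, with a smooth
  compactly supported density, and set $Th\coloneqq\EE\,\phi_t^*h$. Then
  $\norm{Th}\le(1+\eps)\norm h$. By the submersion property, $T$ is an
  integral operator with smooth kernel. So the uniform closure
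  $\mathcal K$ of $\{Th:\norm h\le1\}$ is a compact convex set of forms,
  and $\Dir[f;h']\le(1+\eps)\lambda$ for all $h'\in\mathcal K$.

  Consider $\EE\Dir(f_\omega;h')$ as a function of $h'\in\mathcal K$ and
  of a finitely supported probability measure on the Lipschitz maps in
  $[f]$. It is affine in each variable and continuous in $h'$. By the
  minimax theorem \cite{Fan}, there is one such measure with
  \[
    \EE\Dir(f_\omega;Th)\le(1+\eps)\lambda+\eps
    \qquad\text{whenever }\norm h\le1.
  \]
  The left side equals $\EE\Dir(\phi_t\circ f_\omega;h)$, with $t$ and
  $\omega$ independent. So the smeared map $(\phi_t\circ f_\omega)$ has
  dilatation at most $(1+\eps)\lambda+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  Let $u\co S\to X$ be smooth and let $h$ be the pull-back of the metric
  of $X$. Then $\Dir[u\circ f]\le\Dir[f;h]\le\Dil[f]\norm h$, and
  $\norm h$ is the energy of $u$. Taking the infimum over $[u]$ shows
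  that $\lambda=\Dil[f]$ has the stated property.

  Conversely, suppose $\lambda$ has this property. Taking $X=(S,h)$ and
  $u=\id$ gives $\Dir[f;h]\le\lambda\norm h$ for every smooth Riemannian
  metric $h$. Any form is bounded above by a smooth metric of nearly the
  same norm, so $\Dil[f]\le\lambda$ by Proposition~\ref{prop:minimax}.
\end{proof}

\begin{proposition}\label{prop:basic}
  Dilatation has the following properties.
  \begin{enumerate}
  \item $\Dil[f_2\circ f_1]\le\Dil[f_2]\Dil[f_1]$.
  \item If $\wt f$ is a finite cover of $f$, then
    $\Dil[\wt f]\le\Dil[f]$.
  \item $\wt\SF[f]\le\Dil[f]$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Part (1) follows from Theorem~\ref{thm:dual}. For (2), let $h$ be a
  form on $\wt S$ and let $\bar h$ be its sum over the sheets, a form on
  $S$ of the same norm. Each $g\in[f]$ lifts to a map $\wt g\in[\wt f]$
  that is a bijection on fibers, so $\Dir(\wt g;h)=\Dir(g;\bar h)$. Now
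  apply Proposition~\ref{prop:minimax}. Taking $h=h_q$ in the same
  proposition gives $\SF[\wt f]\le\Dil[\wt f]$, and (3) follows.
\end{proof}

\begin{example}\label{ex:torus}
  Let $S$ be a flat torus of area one. Let $g\in[f]$ be harmonic, with
  zero normal derivative on $\partial R$. It minimizes the energy of
  every linear coordinate at once. Let $F$ be a uniformly random
  translate of $g$. Then $A_F$ has constant density
  $\int_R Dg\,Dg^T\,dA$, whose value on the covector
  $\Re(e^{i\theta}dz)$ is $\Dir[f;h_q]$ for $q=e^{2i\theta}dz^2$. Hence
  $\Dil[f]=\wt\SF[f]=\SF[f]$.
\end{example}

\section{Strict embeddings}
\label{sec:strict}

For Theorem~\ref{thm:emb} we find a diffeomorphism of $S$ that is
conformal on $R$ and has no orbit that stays in $R$. Along each orbit,
the first exit from $R$ then comes before any distortion. With rapidly
decreasing weights, the gain from the exit outweighs the later losses.

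\begin{proof}[Proof of Theorem~\ref{thm:emb}]
  If $\SF[f]\ge1$, combine Proposition~\ref{prop:basic}(3)
  with~\eqref{eq:qc-bound}.

  Suppose $\SF[f]<1$. By Theorem~\ref{thm:kpt}(2) we may regard $R$ as a
  proper compact subsurface of the interior of $S$. Let $U$ be the
  interior of $S$ minus one point outside $R$. By the theorem of Gunning
  and Narasimhan \cite{GN}, the open Riemann surface $U$ carries a
  holomorphic function $z=x+iy$ with no critical points. Multiply the
  vector field $\partial/\partial x$ by a smooth function that has
  compact support in $U$ and equals $1$ near $R$. Let $\Psi\co S\to S$
  be the time-$\delta$ map of the result. For small $\delta>0$ we have
  $z\circ\Psi=z+\delta$ near $R$, so $\Psi$ is conformal there. Choose
  $N$ with $N\delta>\max_Rx-\min_Rx$. Then for every $y\in S$ at least
  one of $y,\Psi(y),\dots,\Psi^N(y)$ lies outside $R$.

  For $0\le j\le N$, set $f_j\coloneqq\Psi^{-j}|_R$. We have
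  $y\in f_j(R)$ exactly when $\Psi^j(y)\in R$, and in that case
  $K_{f_j}(f_j^{-1}(y))=K_{\Psi^j}(y)$. Let $L$ bound the
  quasi-conformal constants of $\Psi^0,\dots,\Psi^N$, and take $p_j$
  proportional to $(2L+1)^{-j}$. Then $L\sum_{j>k}p_j\le p_k/2$ for
  every $k$.

  Given $y$, let $k$ be the least index with $\Psi^k(y)\notin R$. For
  $j<k$ the map $\Psi^j$ is conformal at $y$, and the index $k$ is
  absent from the sum in~\eqref{eq:average}. So that sum is at most
  \[
    \sum_{j<k}p_j+L\sum_{j>k}p_j\le1-\frac{p_k}2\le1-\frac{p_N}2.
  \]
  By~\eqref{eq:density}, the same bound holds for the dilatation of the
  smeared map that equals $f_j$ with probability $p_j$.
\end{proof}

\begin{remark}
  Let $K<1$ be the supremum in~\eqref{eq:average}. Given a conformal
  metric $\rho$ on $S$, consider the conformal metric
  $\sum p_j\norm{Df_j}\,\rho\circ f_j$ on $R$. The length of a loop in
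  this metric is at least the average $\rho$-length of its images, and
  by the Cauchy--Schwarz inequality its area is at most $K$ times the
  area of $\rho$. So $\EL_S[f(C)]\le K\EL_R[C]$ for every closed
  multi-curve, simple or not. The same $K$ works on every cover, finite
  or infinite.
\end{remark}

\section{Comparison with the lifted stretch factor}
\label{sec:compare}

By Proposition~\ref{prop:minimax}, we must bound $\Dir[f;h]$ for an
arbitrary form $h$, knowing only bounds for the forms $h_q$ on covers.
We first replace $h$ by a slowly varying metric of non-positive
curvature. On a suitable cover, this metric is comparable to a flat
metric $\abs q$ away from the zeros of $q$. The energy for $\abs q$ is
in turn controlled by the two foliations of $q$.

Until the last subsection, $S=\DD/\Gamma$ is closed, with hyperbolic
metric $\sigma=4\abs{dz}^2/(1-\abs z^2)^2$, distance $d$, and area
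element $dA$. We identify functions on $S$ with their lifts, and write
$\abs q_\sigma$ for the function $\abs q/\sigma$. The notation
$a\lesssim b$ means that $a$ is at most an absolute constant times~$b$.

\subsection{Smoothing a form}

Let
\[
  B(z,w)\coloneqq(1-z\bar w)^{-4},\qquad
  k(z,w)\coloneqq(1-\abs z^2)^2(1-\abs w^2)^2\abs{B(z,w)}
  =\cosh^{-4}\frac{d(z,w)}2.
\]
Then $\log k$ is $2$-Lipschitz in each variable, and
$\int_\DD k(z,w)\,dA(w)=4\pi$. The operator
\[
  P\rho(z)\coloneqq\frac1{4\pi}\int_\DD k(z,w)\rho(w)\,dA(w)
\]
acts on continuous functions on $S$. It fixes constants, and it
preserves integrals over $S$ because $k$ is symmetric.

Fix a form $h\ne0$ and let $\rho\coloneqq\tr_\sigma h$, so that
$h\le\rho\sigma$ and $\int_S\rho\,dA=\norm h$. As in Rubio de Francia's
construction of weights, set $m\coloneqq\sum_{n\ge1}2^{-n}P^n\rho$. Then
$m$ is positive, $\log m$ is $2$-Lipschitz, and
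\begin{equation}\label{eq:m}
  P\rho+Pm=2m,\qquad\int_Sm\,dA=\norm h.
\end{equation}
By the first equation, the density of $m\sigma$ with respect to
$\abs{dz}^2$ is a constant times the integral of
$\abs{1-z\bar w}^{-4}(\rho+m)(w)$ against Lebesgue measure. This is the
squared norm of a holomorphic function of $z$ with values in a Hilbert
space, so it is smooth and its logarithm is subharmonic. Thus $m\sigma$
is a smooth metric of non-positive curvature.

The next lemma is an averaging argument like the one in the
Federer--Fleming deformation theorem. It needs no lower bound on the
injectivity radius.

\begin{lemma}\label{lem:smooth}
  $\Dir[f;h]\lesssim\Dir[f;m\sigma]$.
\end{lemma}

\begin{proof}
  Let $\{y_j\}$ be a maximal $\frac1{10}$-separated subset of $S$. The
  open ball of radius $\frac3{10}$ about $y_j$ carries an orthonormal
  frame $(E_j,E_j')$ with covariant derivative $\lesssim1$. This is
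  clear if the ball is an embedded hyperbolic disk. Otherwise the
  injectivity radius is less than $\frac35<\operatorname{arcsinh}1$
  throughout the ball, so the ball lies in the standard collar of a
  closed geodesic \cite[Theorem~4.1.6]{Buser}. There we use the frame of
  Fermi coordinates, whose connection form has norm less than $1$.

  Let $\chi_j\co S\to[0,1]$ be $10$-Lipschitz, equal to $1$ within
  distance $\frac1{10}$ of $y_j$ and to $0$ beyond distance $\frac15$.
  The number of $\chi_j$ that are non-zero near any point is
  $\lesssim1$. Let $a_j$ and $b_j$ be independent and uniform in
  $[-1,1]$, and set
  \[
    V\coloneqq\sum_j\chi_j\,(a_jE_j+b_jE_j'),\qquad
    \phi(y)\coloneqq\exp_yV(y).
  \]
  Then $\abs V+\abs{\nabla V}\lesssim1$. So $\phi$, which is homotopic
  to the identity, has Lipschitz constant $\lesssim1$. At each $y$ some
  $\chi_j$ equals $1$, so the law of $V(y)$ has density at most
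  $\frac14$. It is supported in a ball of radius $\lesssim1$, and the
  exponential map of $\DD$ increases area. Therefore
  $\EE\,\rho(\phi(y))\lesssim P\rho(y)\le2m(y)$. For any Lipschitz
  $g\in[f]$ we get
  \[
    \EE\Dir(\phi\circ g;h)
    \lesssim\int_R\EE\,\rho(\phi\circ g)\,
      \bigl(\sigma(g_x)+\sigma(g_y)\bigr)\,dx\,dy
    \lesssim\Dir(g;m\sigma).\qedhere
  \]
\end{proof}

Non-positive curvature lets us pass to covers, by a standard barycenter
argument.

\begin{lemma}\label{lem:barycenter}
  Let $h'$ be a smooth metric of non-positive curvature on $S$, let
  $\pi\co R'\to R$ be a cover of degree $n$, and let $g\co R'\to S$ be a
  Lipschitz map homotopic to $f\circ\pi$. Then
  $\Dir[f;h']\le\frac1n\Dir(g;h')$.
\end{lemma}

\begin{proof}
  We may assume $R$ is connected. Fix a homotopy from $f\circ\pi$ to $g$
  and a lift $\hat f$ of $f$ to the universal covers. Let $\hat x$ lie
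  over $x\in R$. The homotopy gives $n$ paths starting at $f(x)$, one
  for each point of $\pi^{-1}(x)$. Lift them starting at
  $\hat f(\hat x)$ and take the $h'$-barycenter of the endpoints. This
  is equivariant, so it descends to a map $\bar g$, which is homotopic
  to $f$ because $S$ is aspherical. In non-positive curvature, a
  barycenter moves by at most the average of the distances moved by the
  points \cite[Theorem~6.3]{Sturm}. So $\bar g$ is Lipschitz, and
  $\Dir(\bar g;h')\le\frac1n\Dir(g;h')$ by the Cauchy--Schwarz
  inequality.
\end{proof}

\subsection{A quadratic differential of prescribed size}

The lower bound in the next lemma comes from choosing phases as in
Bang's solution of the plank problem \cite{Bang}. Nazarov \cite{Nazarov}
used the same device to construct functions with large coefficients.

\begin{lemma}\label{lem:bang}
  There is an absolute constant $L_0\ge2$ with the following property.
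  If $S_1=\DD/\Gamma_1$ is a finite cover of $S$ with injectivity radius
  at least $L_0$, there is a holomorphic quadratic differential $q$ on
  $S_1$ so that $\abs q_\sigma\lesssim m$ everywhere, and
  $\abs q_\sigma\ge m/2$ at some point of every closed ball of
  radius~$1$.
\end{lemma}

\begin{proof}
  If $W\subset\DD$ is $1$-separated and $\log G$ is $4$-Lipschitz, then
  \begin{equation}\label{eq:sum-integral}
    \sum_{w\in W}G(w)\lesssim\int_{d(\cdot,W)<1/2}G\,dA.
  \end{equation}
  Since $k(\cdot,z)$ is integrable, we can therefore choose $L_0$ so
  that $\sum_{\gamma\in\Gamma_1\setminus\{1\}}k(\gamma z,z)\le\frac12$
  for all $z$. The Poincar\'e series
  \[
    B_1(z,w)\coloneqq\sum_{\gamma\in\Gamma_1}B(\gamma z,w)\,\gamma'(z)^2
  \]
  converges locally uniformly, and $B_1(z,w)\,dz^2$ descends to $S_1$.
  From the identity
  $B(\gamma z,\gamma w)\gamma'(z)^2\overline{\gamma'(w)}^2=B(z,w)$ we
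  get $B_1(w,z)=\overline{B_1(z,w)}$.

  Let $z_1,\dots,z_l\in\DD$ represent a maximal $1$-separated subset of
  $S_1$. The matrix
  \[
    H_{ij}\coloneqq(1-\abs{z_i}^2)^2(1-\abs{z_j}^2)^2B_1(z_i,z_j)
  \]
  is Hermitian, and $H_{ii}\ge\frac12$. Among complex numbers $c_j$ with
  $\abs{c_j}=m(z_j)$, choose those that maximize
  $\sum_{i,j}\bar c_iH_{ij}c_j$. Varying the argument of $c_i$ shows
  that $\bar c_i\sum_{j\ne i}H_{ij}c_j$ is real and non-negative. Set
  \[
    q\coloneqq4\sum_jc_j(1-\abs{z_j}^2)^2B_1(z,z_j)\,dz^2.
  \]
  Then
  $\abs q_\sigma(z_i)=\abs{\sum_jH_{ij}c_j}\ge H_{ii}\abs{c_i}\ge m(z_i)/2$.
  On the other hand, $W=\Gamma_1\{z_1,\dots,z_l\}$ is $1$-separated, so
  \eqref{eq:sum-integral} and~\eqref{eq:m} give
  \[
    \abs q_\sigma(z)\le\sum_{w\in W}k(z,w)m(w)\lesssim Pm(z)\le2m(z).
    \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:collapse}
  For $q$ as in Lemma~\ref{lem:bang}, there is a map
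  $\kappa\co(S_1,\abs q)\to(S_1,m\sigma)$, homotopic to the identity,
  with Lipschitz constant $\lesssim1$.
\end{lemma}

\begin{proof}
  Given $y\in S_1$, uniformize so that $y$ corresponds to $0$. Then
  $q/m(y)$ belongs to the family $\mathcal F$ of holomorphic quadratic
  differentials $q'$ on $\DD$ with
  \[
    \abs{q'}_\sigma(z)\le M_0\,e^{2d(0,z)}\ \text{ for all $z$},\qquad
    \max_{d(0,z)\le1}\abs{q'}_\sigma(z)\ge e^{-2}/2,
  \]
  where $M_0$ is absolute. This family is compact and does not contain
  $0$. So there is an absolute bound $N\ge1$ on the number of zeros of
  $q$ in any ball of radius $1$. Let $\delta\coloneqq1/(10N)$. By
  Hurwitz's theorem, the members of $\mathcal F$ with no zero in the
  open $\delta$-ball about $0$ form a compact set, on which
  $\abs{q'}_\sigma(0)$ has a positive minimum. Hence
  \begin{equation}\label{eq:off-zeros}
    m\sigma\lesssim\abs q
    \qquad\text{at distance at least $\delta$ from the zeros of $q$.}
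  \end{equation}

  Join two zeros when their distance is at most $5\delta$, and call the
  resulting components clusters. A cluster has at most $N$ points, since
  otherwise $N+1$ zeros would lie within $5N\delta=\frac12$ of one of
  them. So clusters have diameter at most $\frac12$, and their closed
  $2\delta$-neighborhoods are disjoint. Choose a point $z_Z$ in each
  cluster $Z$. On the $2\delta$-neighborhood of $Z$, set
  \[
    \kappa(y)\coloneqq\exp_{z_Z}\bigl(t(y)\exp_{z_Z}^{-1}y\bigr),
    \qquad t(y)\coloneqq\max\bigl(0,\,d(y,Z)/\delta-1\bigr),
  \]
  and let $\kappa$ be the identity elsewhere. With respect to $\sigma$,
  this map has Lipschitz constant $\lesssim1$ and moves points by at
  most $1$. In particular $m\circ\kappa\le e^2m$. It is locally constant
  on the open $\delta$-neighborhood of the zeros,
  and~\eqref{eq:off-zeros} applies everywhere else.
\end{proof}

\subsection{Combining two foliations}

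We next combine a map that is efficient for $h_q$ with one that is
efficient for $h_{-q}$. Geometrically, we retract the product of the two
dual trees of $q$ onto its core in the sense of Guirardel
\cite{Guirardel}. To get a universal Lipschitz constant we use
hyperconvexity.

A metric space $Y$ is \emph{hyperconvex} if every family of closed balls
with centers $y_i$ and radii $r_i$ satisfying $r_i+r_j\ge d(y_i,y_j)$
has a common point. Let $\Delta(Y)$ be the set of functions
$\varphi\co Y\to\RR$ with $\varphi(y)+\varphi(y')\ge d(y,y')$ for all
$y,y'$. Following Dress, set
$\varphi^*(y)=\sup_{y'}(d(y,y')-\varphi(y'))$ and iterate
$\varphi\mapsto\frac12(\varphi+\varphi^*)$. The iterates converge to a
minimal element of $\Delta(Y)$, and the limit is a $1$-Lipschitz
function of $\varphi$ for the supremum norm
\cite[Proposition~3.1]{Lang}. If $Y$ is hyperconvex, each element of
$\Delta(Y)$ dominates the distance function from some point, so the
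minimal elements are these distance functions. We obtain a map
\begin{equation}\label{eq:dress}
  p\co\Delta(Y)\to Y,\qquad
  d\bigl(p(\varphi),p(\varphi')\bigr)\le\norm{\varphi-\varphi'}_\infty,
\end{equation}
which by construction commutes with the isometries of $Y$.

\begin{lemma}\label{lem:two-trees}
  Let $q\ne0$ be a holomorphic quadratic differential and $h'$ a
  Riemannian metric on a closed hyperbolic surface $S_1$. Suppose
  $\kappa\co(S_1,\abs q)\to(S_1,h')$ is $L$-Lipschitz and homotopic to
  the identity. Then every map $f_1\co R_1\to S_1$ satisfies
  \[
    \Dir[f_1;h']\le8L^2\SF[f_1]\,\norm q.
  \]
\end{lemma}

\begin{proof}
  Let $Y$ be the universal cover of $S_1$, with natural coordinates
  $x+iy$. Let $d_2$, $d_\infty$, $d_x$, and $d_y$ be the path
  pseudo-metrics on $Y$ with length elements $\abs{dx+i\,dy}$,
  $\max(\abs{dx},\abs{dy})$, $\abs{dx}$, and $\abs{dy}$. A flat geodesic
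  crosses each non-singular horizontal or vertical leaf at most once,
  and these leaves separate $Y$. So it realizes both $d_x$ and $d_y$
  between its endpoints, and
  \[
    d_\infty\le d_2\le d_x+d_y,\qquad d_2\le\sqrt2\,d_\infty.
  \]

  We claim that $(Y,d_\infty)$ is hyperconvex. If $q$ is square-tiled,
  then $Y$ is a CAT(0) square complex, and finite-dimensional CAT(0)
  cube complexes are hyperconvex in the piecewise $\ell^\infty$ metric
  \cite{Bowditch,Miesch}. In general, triangulate $S_1$ by saddle
  connections. The conditions on the edge vectors that say that the
  triangles close up and fit together are linear with integer
  coefficients, so we can perturb the edge vectors to be rational. This
  gives a square-tiled surface that is $(1+\eps)$-bi-Lipschitz to $S_1$
  for $d_\infty$. So any family of balls as in the definition has a
  common point once the radii are multiplied by $(1+\eps)^2$. Closed
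  balls are compact, and the claim follows by letting $\eps\to0$.

  For $a,b\in Y$, the function $d_x(a,\cdot)+d_y(b,\cdot)$ lies in
  $\Delta(Y,d_\infty)$. Let $r(a,b)$ be its image under the
  map~\eqref{eq:dress}. Then $r$ commutes with deck transformations, and
  \[
    d_2\bigl(r(a,b),r(a',b')\bigr)
    \le\sqrt2\,\bigl(d_x(a,a')+d_y(b,b')\bigr).
  \]
  Let $g_1,g_2\in[f_1]$ be Lipschitz. On the universal cover of each
  component of $R_1$, choose lifts $\hat g_1,\hat g_2$ that are
  equivariant for the same homomorphism $(f_1)_*$. Then
  $r(\hat g_1,\hat g_2)$ descends to a map $g\in[f_1]$. The last
  inequality shows that $\kappa\circ g$ is Lipschitz, and that
  \[
    (\kappa\circ g)^*h'\le4L^2\,(g_1^*h_q+g_2^*h_{-q})
  \]
  wherever the three maps are differentiable. Integrate the trace, and
  take the infimum over $g_1$ and $g_2$ separately.
\end{proof}

\subsection{The comparison}

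\begin{proof}[Proof of Theorem~\ref{thm:compare}]
  The first inequality is Proposition~\ref{prop:basic}(3). For the
  second, suppose first that $S$ is closed and hyperbolic. Since
  $\pi_1(S)$ is residually finite, there is a cover $S_1$, of finite
  degree $n$, with injectivity radius at least $L_0$. Let $f_1$ be the
  pull-back of $f$. Given a form $h\ne0$, construct $m$, $q$, and
  $\kappa$ as above. By Lemma~\ref{lem:bang} and~\eqref{eq:m}, we have
  $\norm q\lesssim n\norm h$. Lemmas~\ref{lem:smooth},
  \ref{lem:barycenter}, and~\ref{lem:two-trees} now give
  \[
    \Dir[f;h]\lesssim\Dir[f;m\sigma]
    \le\frac1n\Dir[f_1;m\sigma]
    \lesssim\frac1n\SF[f_1]\,\norm q
    \lesssim\SF[f_1]\,\norm h.
  \]
  By Proposition~\ref{prop:minimax},
  $\Dil[f]\lesssim\SF[f_1]\le\wt\SF[f]$.

  The torus is Example~\ref{ex:torus}, and $\Dil[f]=0$ if $S$ is a disk.
  In the remaining cases $S$ has boundary and its double $DS$ has
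  positive genus. Let $\iota\co S\to DS$ be the inclusion. The folding
  map $DS\to S$ has dilatation $2$, so
  Proposition~\ref{prop:basic}(1) and the closed case give
  \[
    \Dil[f]\le2\Dil[\iota\circ f]\lesssim\wt\SF[\iota\circ f].
  \]
  Finally, let $q$ be a quadratic differential on a finite cover of
  $DS$. The preimage of $S$ is a disjoint union of finite covers $S_i$
  of $S$, with pull-backs $f_i$ of $f$. Then
  \[
    \Dir[\wt{\iota\circ f};h_q]\le\sum_i\Dir[f_i;h_q]
    \le\wt\SF[f]\sum_i\int_{S_i}\abs q\le\wt\SF[f]\,\norm q,
  \]
  so $\wt\SF[\iota\circ f]\le\wt\SF[f]$.
\end{proof}

\begin{remark}
  For closed hyperbolic $S$, the proof shows that any one cover of
  injectivity radius at least $L_0$ computes $\wt\SF[f]$ up to the
  factor $M$, for all $f$. Also, the proofs of
  Theorems~\ref{thm:compare} and~\ref{thm:dual} do not use the dimension
  of $R$. They apply, with the same $M$, when $R$ is any compact
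  Riemannian manifold.
\end{remark}

\section{Obstructions to an exact formula}
\label{sec:gap}

\subsection{Surfaces with many small holes}

A holomorphic quadratic differential cannot be small at all points of a
fine net. A negatively curved metric can be, since it may vanish to a
small fractional order. This difference separates $\wt\SF$ from $\Dil$.

Let $S$ be a closed hyperbolic surface. We start with a standard
sampling inequality.

\begin{lemma}\label{lem:sampling}
  There is a finite set $Z\subset S$ so that every holomorphic quadratic
  differential $q$ on every finite cover of $S$ satisfies
  $\norm q\le\sum_{p\in\wt Z}\abs q_\sigma(p)$, where $\wt Z$ is the
  preimage of $Z$.
\end{lemma}

\begin{proof}
  Write $D(y,r)$ for hyperbolic disks. By the Cauchy estimates, if
  $y,p\in\DD$ and $d(y,p)\le\delta\le1$, then
  \[
    \abs q_\sigma(y)\le\abs q_\sigma(p)+M_1\delta\int_{D(y,2)}\abs q
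  \]
  with $M_1$ absolute. Let $Z$ be $\delta$-dense, take $p$ to be a lift
  of a point of $Z$ nearest to $y$, and integrate over the cover. This
  gives
  \[
    \norm q\le\area D(0,\delta)\sum_{p\in\wt Z}\abs q_\sigma(p)
      +M_1\delta\area D(0,2)\,\norm q.
  \]
  Choose $\delta$ so that both coefficients are at most $\frac12$.
\end{proof}

For small $r$, let $R_r\coloneqq S\setminus\bigcup_{p\in Z}D(p,r)$ and
let $f_r\co R_r\hookrightarrow S$ be the inclusion. Fix $r_0$ so that
the disks $D(p,2r_0)$ are embedded and disjoint, and let
$W\coloneqq R_{r_0}$. Near each $p\in Z$ use a conformal coordinate $z$
in which $D(p,r_0)=\{\abs z<\frac12\}$ and $D(p,r)=\{\abs z<s\}$. Then
$s$ is comparable to $r$. The positive constants $c_i$ below do not
depend on $r$.

\begin{proposition}\label{prop:gap}
  There is an $\eta>0$ so that, for all small $r$,
  \[
    \wt\SF[f_r]\le1-r^2,\qquad
    \Dil[f_r]\ge1-c_0\,r^{2+4\eta}\log(1/r).
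  \]
\end{proposition}

\begin{proof}
  The sub-mean-value inequality gives
  \[
    \int_{D(p,r)}\abs q\ge4\pi\tanh^2(r/2)\,\abs q_\sigma(p)
    \ge r^2\abs q_\sigma(p).
  \]
  By Lemma~\ref{lem:sampling}, on every finite cover
  $\Dir(\wt f_r;h_q)=\int_{\wt R_r}\abs q\le(1-r^2)\norm q$. This is the
  first bound.

  For the second, fix a radial cutoff $0\le\chi\le1$ that is supported
  in $\abs z<\frac12$ and equals $1$ on $\abs z\le\frac14$. Let
  $\varphi\coloneqq\chi\log(\abs z^2+s^2)$ near each point of $Z$ and
  $\varphi\coloneqq0$ on $W$. Then $\varphi\le0$, and
  $\Delta_\sigma\varphi\ge-c_1$ because the logarithm is subharmonic.
  With $\eta\coloneqq1/(2c_1)$, the conformal metric
  $h\coloneqq e^{2\eta\varphi}\sigma$ has curvature
  \[
    -e^{-2\eta\varphi}(1+\eta\Delta_\sigma\varphi)\le-\tfrac12.
  \]
  Set $\ell\coloneqq r^{1+2\eta}$. In the metric $h$, the holes have
  perimeter $O(\ell)$ and area $O(\ell^2)$. Also
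  $\norm h=2\area_h(S)\ge2\area_\sigma(W)$. By
  Proposition~\ref{prop:minimax}, it suffices to show that every smooth
  $g\in[f_r]$ satisfies
  \begin{equation}\label{eq:deficit}
    \Dir(g;h)\ge\norm h-c_2\,\ell^2\log(1/r).
  \end{equation}

  We compute in the metric $h$. Lifting a homotopy to the universal
  cover, write $g(x)=\exp_xV(x)$ for a smooth vector field $V$ on $R_r$,
  and let $t\coloneqq\abs V$. Let $H$ be the Hessian at $x$ of half the
  squared distance to the fixed point $g(x)$, again in the universal
  cover. Differentiating $V(x)=\exp_x^{-1}g(x)$ gives
  $\nabla V=-H+D(\exp_x^{-1})\circ Dg$. Since $\exp_x^{-1}$ is
  $1$-Lipschitz, $\abs{Dg}\ge\abs{H+\nabla V}$ in the Hilbert--Schmidt
  norm. We have $HV=V$. By Hessian comparison the other eigenvalue of
  $H$ is at least $(t/\sqrt2)\coth(t/\sqrt2)$, so
  $\tr(H-I)\ge c_3\psi(t)$ for the convex function
  $\psi(t)\coloneqq\sqrt{1+t^2}-1$.

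  Let $J\coloneqq H-I+\nabla V$. Then
  $\langle J\xi,V\rangle=\langle\nabla_\xi V,V\rangle$ for all $\xi$, so
  $\abs J\ge\abs{\nabla t}$ almost everywhere. Thus
  \[
    \abs{Dg}^2\ge\abs{I+J}^2
    \ge2+2\operatorname{div}V+2c_3\psi(t)+\abs{\nabla t}^2.
  \]
  Let $a$ be the mean of $t$ on $W$, and let
  $G^2\coloneqq\int_{R_r}\abs{\nabla t}^2$, which is conformally
  invariant. By the trace and Poincar\'e inequalities on $W$, the mean
  of $t$ on each circle $\abs z=\frac12$ is at most $a+c_4G$. By the
  Cauchy--Schwarz inequality, the means on $\abs z=\frac12$ and on
  $\abs z=s$ differ by at most $G\sqrt{\log(1/s)}$. Now integrate over
  $R_r$, using the divergence theorem and Jensen's inequality:
  \[
    \Dir(g;h)\ge\norm h-c_5\ell^2
      -c_5\ell\bigl(a+G\sqrt{\log(1/r)}\bigr)+c_6\psi(a)+G^2.
  \]
  The terms in $G$ sum to at least $-\frac14c_5^2\ell^2\log(1/r)$. Since
  $\psi(a)\ge\frac13\min(a^2,a)$, the terms in $a$ sum to at least
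  $-c_7\ell^2$ once $\ell$ is small. This proves~\eqref{eq:deficit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
  We have $\SF[f_r]<1$. Let $g\co\wt R_r\to\wt S$ be a conformal
  embedding homotopic to the inclusion, on any finite cover. We show
  that if $r$ is small, independently of the cover and of $g$, then the
  image of $g$ contains the preimage of $W$.

  On the annulus $s<\abs z<\frac12$ around a hole, $g$ lifts to a
  univalent map $G$ into $\DD$. The image under $g$ of the circle
  $\abs z=\sqrt s$ bounds a disk in $\wt S$. The part of $\wt R_r$
  outside this circle is connected and carries $\pi_1(\wt S)$, so it is
  mapped outside the disk. Choose $w_0$ in the bounded component of the
  complement of the image of $G$. Then
  \[
    \zeta\longmapsto\frac{G(\sqrt s\,\zeta)-w_0}{G(\sqrt s)-w_0}
  \]
  is univalent, omits $0$, fixes $1$, and has winding number $+1$. Such
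  maps form a normal family. As $r\to0$ their domains exhaust
  $\CC\setminus\{0\}$, so the only possible limit is the identity.

  We can therefore interpolate between $G$ and a complex affine map on
  the annulus $\sqrt s/2\le\abs z\le\sqrt s$ and use the affine map
  inside, with quasi-conformal constant $1+o(1)$. Doing so at every hole
  gives a local diffeomorphism $g'\co\wt S\to\wt S$ that induces the
  identity on $\pi_1$ up to conjugacy. So $g'$ is a
  $(1+o(1))$-quasi-conformal homeomorphism homotopic to the identity. It
  has a lift to $\DD$ that is the identity on $\partial\DD$. By
  compactness of such maps and conjugation by M\"obius transformations,
  $g'$ moves every point a distance $o(1)$. So if $y$ lies over $W$,
  then $(g')^{-1}(y)$ lies outside the disks $\abs z\le\sqrt s$, in the
  region where $g'=g$.
\end{proof}

\subsection{Pointwise energies}

Let $\mathcal P$ be the closed disk of positive semi-definite symmetric
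$2\times2$ matrices of trace one. Let $F$ be a smeared map for which
$A_F$ has a density. Push forward the measure
$\abs{Df_\omega}^2\,dA\,d\PP$ by
\[
  (x,\omega)\longmapsto
  \bigl(f_\omega(x),\ Df_\omega Df_\omega^T/\abs{Df_\omega}^2\bigr),
\]
and write the result as $\nu_y\,dA(y)$. In an oriented orthonormal frame
at $y$, we get a finite measure $\nu_y$ on $\mathcal P$, with
$A_F(y)=\int Q\,d\nu_y(Q)$. It records the distortions of all the sheets
over $y$. Indeed, a summand $A$ in~\eqref{eq:density} contributes the
atom $[A]\coloneqq(\tr A)\,\delta_{A/\tr A}$, weighted by its
probability.

\begin{definition}\label{def:pointwise}
  A \emph{pointwise energy} is a function
  $\mathcal E(F)=\esssup_y\Phi(\nu_y)$, where $\Phi$ is a real function
  on the finite measures on $\mathcal P$ that is weakly continuous,
  non-decreasing, and invariant under rotations. We set
  $\mathcal E(F)=\infty$ if $A_F$ has no density.
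\end{definition}

For example, $\Phi(\nu)=\norm{\int Q\,d\nu}$ gives the dilatation, and
$\Phi(\nu)=\int\norm Q\,d\nu$ gives the average in~\eqref{eq:average}.
Here $\norm\cdot$ is the largest eigenvalue. Below the value one, the
dilatation is the smallest pointwise energy that bounds the stretch
factor.

\begin{proposition}\label{prop:least}
  Let $\mathcal E$ be a pointwise energy. Suppose that
  $\mathcal E(F)\ge\SF[f]$ whenever $F$ is a smeared map in the class of
  an essential embedding $f$ into the square torus. Then
  $\mathcal E(F)\ge\min(1,\Dil(F))$ for every smeared map between any
  two surfaces.
\end{proposition}

\begin{proof}
  Let $n(\nu)\coloneqq\int\sqrt{\det Q}\,d\nu$, the expected number of
  sheets. It is enough to prove $\Phi(\nu)\ge\norm{\int Q\,d\nu}$ when
  $n(\nu)\le1$. For $n(\nu)>1$ we then get
  $\Phi(\nu)\ge\Phi(\nu/n(\nu))\ge1$, because every measure satisfies
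  $\norm{\int Q\,d\nu}\ge\frac12\nu(\mathcal P)\ge n(\nu)$. By rotation
  invariance, it is enough to prove $\Phi(\nu)\ge\int Q_{11}\,d\nu$.

  For $v=(\alpha,\beta)$ with $\beta>0$, the inverse of the linear map
  $(x,y)\mapsto(x,\alpha x+\beta y)$ contributes the matrix
  \[
    A(v)\coloneqq
    \begin{pmatrix}\beta&-\alpha\\-\alpha&(1+\alpha^2)/\beta\end{pmatrix}
  \]
  to~\eqref{eq:density}. Every positive definite matrix of determinant
  one has this form. By continuity of $\Phi$, we may assume that
  $\nu=\sum_{j=1}^ka_j[A(v_j)]$, where the $v_j$ are distinct and span
  $\RR^2$, the $a_j$ are positive, and
  $a_0\coloneqq1-\sum_{j\ge1}a_j>0$. Let $v_0\coloneqq0$ and
  $\bar v=(\bar\alpha,\bar\beta)\coloneqq\sum a_jv_j$. We must show
  $\Phi(\nu)\ge\bar\beta$.

  We build a function with gradients $v_j$ from small roofs, a known
  method for gradient inclusions \cite{Cellina}. The vectors
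  $a_j(\bar v-v_j,1)$ for $0\le j\le k$, together with $(0,0,-1)$, have
  distinct directions, span $\RR^3$, and sum to zero. By Minkowski's
  existence theorem \cite[Section~8.2]{Schneider}, they are the outward
  normals, scaled by area, of the facets of a convex polytope. Its upper
  boundary is the graph of a concave function on a convex polygon of
  area one. This function vanishes on the boundary of the polygon, and
  has gradient $v_j-\bar v$ on a convex cell of area $a_j$.

  Place finitely many disjoint homothetic copies of the closed polygon
  inside the unit square, leaving an arbitrarily small area $\eps$
  uncovered. Put the rescaled function on each copy, extend by zero and
  periodically, and add $\bar\alpha x+\bar\beta y$. The result $\theta$
  has gradient $v_j$ on a fraction $(1-\eps)a_j$ of the torus
  $T=\RR^2/\ZZ^2$, and gradient $\bar v$ on the rest. Call the cells
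  with gradient $v_0$ holes. Along vertical lines, $\theta$ is constant
  in the holes and has positive slope elsewhere; in particular no hole
  has a vertical side.

  So $w=x+i\theta(x,y)$ maps $T$ onto a flat torus of area $\bar\beta$.
  It collapses the holes to disjoint horizontal segments, and it is a
  piecewise affine homeomorphism off the holes. Let $R$ be this torus
  cut open along the segments. Then $f\coloneqq w^{-1}\co R\to T$ is an
  essential Lipschitz embedding. The $1$-form $f^*dx=\Re dw$ is harmonic
  and has zero normal component on $\partial R$, so it has the least
  energy in its cohomology class. Therefore
  $\SF[f]\ge\Dir[f;dx^2]=\bar\beta$.

  For a uniformly random translate of $f$, we have
  $\nu_y=(1-\eps)\nu+\eps[A(\bar v)]$ for almost every $y$. By
  hypothesis, $\Phi$ of this measure is at least $\bar\beta$. Let
  $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
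  For small $r$, Proposition~\ref{prop:gap} and Theorem~\ref{thm:emb}
  give $\wt\SF[f_r]<\Dil[f_r]<1$. A pointwise energy whose infimum is
  always $\wt\SF$ would satisfy the hypothesis of
  Proposition~\ref{prop:least}. Its infimum in $[f_r]$ would then be at
  least $\Dil[f_r]$, a contradiction.
\end{proof}

\begin{remark}
  Kahn, Pilgrim, and Thurston also consider averaging over the sheets of
  a map that is defined only on a finite cover of $R$. This does not
  close the gap. The metric in~\eqref{eq:deficit} is negatively curved,
  so by Lemma~\ref{lem:barycenter} the same lower bound holds for such
  averages.
\end{remark}

\section{Future challenges}
\label{sec:future}

We have made no attempt to estimate the constant in
Theorem~\ref{thm:compare}. It is $1$ for maps to a torus, and
Theorem~\ref{thm:gap} shows that it is larger in general.

\begin{problem}
  Find the supremum of $\Dil[f]/\wt\SF[f]$.
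\end{problem}

For embeddings with $\SF[f]>1$, the extremal objects are Ioffe's maps.
For maps to a torus, they are random translates of harmonic maps. We do
not know what replaces these in general.

\begin{problem}
  In a suitable Sobolev class, describe the smeared maps that attain
  $\Dil[f]$ and the forms that attain the supremum in
  Proposition~\ref{prop:minimax}.
\end{problem}

Finally, by Theorem~\ref{thm:gap} an exact description of $\wt\SF[f]$ as
an infimum cannot come from a pointwise energy.
Proposition~\ref{prop:gap} suggests that it must use the fact that
holomorphic differentials vanish to integer order.

\begin{problem}
  Find an energy, necessarily not pointwise, whose infimum is exactly
  $\wt\SF[f]$.
\end{problem}

\end{document}
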